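\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\etal}{et~al.}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf Online covering and piercing of unit balls:\\
the competitive ratio is nearly quadratic in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online unit covering problem, introduced by Charikar, Chekuri, Feder,
and Motwani in 1997, points of $\RR^d$ arrive one at a time and must be covered
by Euclidean unit balls that can never be moved or removed.
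Equivalently, unit balls arrive one at a time and must be pierced by points.
Denote by $\varrho(B^d)$ the optimal competitive ratio of a deterministic
algorithm for this problem. The best previous bounds, due to Dumitrescu, Ghosh,
and T\'oth, are $d+1 \le \varrho(B^d) \le O(1.321^d)$.

We prove that $\varrho(B^d) = d^{2+o(1)}$. More precisely, the ratio lies
between $\Omega(d^2/\log^4 d)$ and $O(d^2\log^2 d)$.
We also obtain a polynomial upper bound for the unit ball of $\ell_p^d$,
for every fixed finite $p$.
Both bounds for $\varrho(B^d)$ come from comparing the online and the offline
cost with a common measure. In the lower bound this measure is volume:
the algorithm is made to pay a covering density many times over,
while the offline solution pays for the volume only once,
up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Let $S$ be a convex body in $\RR^d$ that is symmetric about the origin.
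In \emph{online unit covering}, an algorithm receives a finite sequence of
points, and before it sees the next point it must have covered the current one
by a translate of $S$. Translates, once placed, stay where they are.
Denote by $\ALG$ the number of translates that the algorithm uses,
and by $\OPT$ the smallest number of translates that cover the whole sequence.
The \emph{competitive ratio} of the algorithm is the supremum of $\ALG/\OPT$
over all sequences. Define $\varrho(S)$ as the infimum of the competitive ratios
of all deterministic algorithms.
Since $p \in y+S$ if and only if $y \in p+S$, the same number governs
\emph{online piercing}, where translates of $S$ arrive and points are placed.

For example, let $S$ be a cube. Fix a tiling of $\RR^d$ by half-open translates
of $S$, and cover each point by the closure of its tile.
A translate of $S$ meets at most $2^d$ tiles, hence $\varrho(S) \le 2^d$.
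Dumitrescu and T\'oth~\cite{DT22} showed that no deterministic algorithm does
better. Is such exponential growth also unavoidable for the Euclidean unit ball
$B^d$?

The problem for $B^d$ was introduced, under the name of dual clustering,
by Charikar \etal~\cite{CCFM04}, who proved that
$\Omega(\log d/\log\log\log d) \le \varrho(B^d) \le O(2^d d\log d)$.
Dumitrescu, Ghosh, and T\'oth~\cite{DGT20} improved both bounds, to
$$
d+1 \le \varrho(B^d) \le O(1.321^d).
$$
Their algorithm centers a new ball at each uncovered point,
and its analysis goes through the kissing number.
They also showed that $\varrho(S)$ is at least the illumination number of $S$,
which is $d+1$ for a ball.
De \etal~\cite{DJKS23} gave upper bounds, exponential in $d$,
for other convex bodies.
To our knowledge it has remained open whether $\varrho(B^d)$ is exponential in
$d$, and even whether it is superlinear.
Polynomial ratios were known for discrete variants:
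a randomized $O(d^2)$ for covering points of $\ZZ^d$ by unit cubes~\cite{DT22},
and $O(d^4)$ for unit balls whose centers are required, also in the offline
solution, to lie in $\ZZ^d$~\cite{DS23}.
The general algorithms for online set cover~\cite{AAABN09,BN09},
and their recent refinements for geometric set systems~\cite{BGK26},
have ratios that depend on the size of a finite set system.

Also related is the work of Dumitrescu and Jiang~\cite{DJ11}
on the offline ratio between the transversal number and the packing number
of a family of translates.
Their idea is to compare these two numbers not with each other
but with a volume. In one direction they use
averaging~\cite[Lemmas~3 and~4]{DJ11}. In the other direction they fill a large
cube with points, so that a covering density appears on one side of the
comparison and a packing density on the other~\cite[Theorem~5]{DJ11}.
Our lower bound makes a similar comparison for the pair $\ALG$ and $\OPT$.
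The packing number itself is of no use here, since they showed that
for balls it can be smaller than $\OPT$ by a factor exponential in $d$.

\paragraph{Definitions.}

Write $\|x\|$ for the Euclidean norm, $\|x\|_S$ for the norm whose unit ball
is $S$, and $B(x,t)$ for the closed Euclidean ball with center $x$ and radius
$t$. Write $|A|$ for the cardinality of a finite set, $\vol$ for Lebesgue
measure, and $V_m$ for the volume of $B^m$; thus $V_{2k} = \pi^k/k!$.
Constants hidden in asymptotic notation are absolute, and $d \ge 2$.

For $0 < \eps,\varphi \le 1$, say that $S$ has an
\emph{$(\eps,\varphi)$-perturbation} if there is a random vector $Y$,
taking finitely many values, such that
$$
\Pr\bigl(\|x-Y\|_S \le 1-\eps\bigr) \ge \varphi
\quad\textrm{for every } x \in S.
$$
This is a quantitative form of the fractional illumination
of Nasz\'odi~\cite{Na09}.

\paragraph{Main results.}

Our first theorem applies to every symmetric body:

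\begin{theorem}\label{thm:general}
If a centrally symmetric convex body $S$ in $\RR^d$
has an $(\eps,\varphi)$-perturbation, then
$$
\varrho(S) = O\left(\frac{d^2\log^2(6/\eps)}{\varphi}\right).
$$
\end{theorem}

For the Euclidean ball one can take $\varphi$ constant and $\eps$ of order
$1/d$. This replaces the exponential upper bound by a polynomial one:

\begin{theorem}\label{thm:upper}
$\varrho(B^d) = O(d^2\log^2 d)$. Moreover, if $B_p^d$ is the unit ball of
$\ell_p^d$, where $1 \le p < \infty$, then
$\varrho(B_p^d) = O(d^3\log^2(pd))$.
\end{theorem}

It is natural to suspect that one of the two factors of $d$ is an artifact of
the algorithm. The following theorem shows that both are needed:

\begin{theorem}\label{thm:lower}
$\varrho(B^d) = \Omega(d^2/\log^4 d)$.
The bound remains valid if an arbitrary additive constant, depending on $d$,
is allowed in the definition of the competitive ratio.
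\end{theorem}

\begin{corollary}
The optimal deterministic competitive ratio for online unit covering,
and for online piercing of unit balls, in Euclidean $d$-space
is $d^{2+o(1)}$.
\end{corollary}

Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[htbp]
\centering
\begin{tabular}{l|lr|lr}
\hline
\textsl{Body $S$ in $\RR^d$}
 & \multicolumn{2}{c|}{\textsl{$\varrho(S)$ lower}}
 & \multicolumn{2}{c}{\textsl{$\varrho(S)$ upper}} \\
\hline
cube & $2^d$ & \cite{DT22} & $2^d$ & tiling \\
ball, previously & $d+1$ & \cite{DGT20} & $O(1.321^d)$ & \cite{DGT20} \\
ball & $\Omega(d^2/\log^4 d)$ & T\ref{thm:lower}
 & $O(d^2\log^2 d)$ & T\ref{thm:upper} \\
$\ell_p$-ball, $p<\infty$ & $d+1$ & \cite{DGT20}
 & $O(d^3\log^2(pd))$ & T\ref{thm:upper} \\
\hline
\end{tabular}
\caption{\small The deterministic competitive ratio of online unit covering.}
\label{tab}
\end{table}

Besides the Chernoff and Paley--Zygmund inequalities,
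we use two published facts about Gaussian vectors.
A \emph{slab} is a set $\{z : |\langle z,u\rangle| < a\}$.

\begin{lemma}[\v{S}id\'ak~\cite{Si67}]\label{lem:sidak}
If $\xi$ is a centered Gaussian vector and $P_1,\ldots,P_s$ are slabs, then
$\Pr(\xi \in \bigcap_i P_i) \ge \prod_i \Pr(\xi \in P_i)$.
\end{lemma}

\begin{lemma}[{see~\cite[Lemma~1]{LM00}}]\label{lem:chi}
If $g$ is a standard Gaussian vector in $\RR^n$ and $0<\eta<1$, then
$\Pr(\|g\|^2 \le (1-\eta)n) \le e^{-\eta^2 n/4}$.
\end{lemma}

\section{Upper bound by weights and greedy rounding}\label{sec:general}

This section contains the proof of Theorem~\ref{thm:general}.
We build a measure on the possible centers, and link both $\OPT$ and $\ALG$ to
its total mass. The doubling of weights and the exponential potential
are taken from the online set cover algorithm of Alon \etal~\cite{AAABN09}.
Two further points are needed here. The algorithm uses a discrete set of centers
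while $\OPT$ may use any, and the losses must depend on local counts only,
because the set system is infinite.

Let $Y$ be an $(\eps,\varphi)$-perturbation of $S$.
Fix a maximal set $\Gamma \subset \RR^d$ whose pairwise distances in
$\|\cdot\|_S$ are at least $\eps/3$. For $p \in \RR^d$ fix a point
$\hat p \in \Gamma$ with $\|p-\hat p\|_S \le \eps/3$. For $v \in \Gamma$ put
$$
\Gamma(v) = \{ y \in \Gamma : \|y-v\|_S \le 1-\eps/3 \}.
$$
Then $v \in \Gamma(v)$, and $y \in \Gamma(v)$ if and only if $v \in \Gamma(y)$.
Each translate $y+S$ with $y \in \Gamma(\hat p)$ covers $p$.
The bodies $y+\frac{\eps}{6}S$, $y \in \Gamma(v)$, have disjoint interiors and
lie in $v+S$, so a comparison of volumes gives
$$
|\Gamma(v)| \le M, \quad\textrm{where } M = \lceil (6/\eps)^d \rceil.
$$

Every $y \in \Gamma$ carries a weight $x_y$, initially zero.
The \emph{load} of $v \in \Gamma$ is $w(v) = \sum_{y\in\Gamma(v)} x_y$.
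When a point $p$ arrives, repeat the following \emph{update}
as long as $w(\hat p) < 1$:
$$
x_y \leftarrow 2x_y + 1/M \quad\textrm{for all } y \in \Gamma(\hat p).
$$
Let $X$ be the total weight at the end. The first lemma links $X$ to $\OPT$:

\begin{lemma}\label{lem:opt}
$X \le 2(1+\log_2 M)\cdot\OPT/\varphi$.
\end{lemma}

\begin{proof}
After $y$ has taken part in $i$ updates we have $x_y = (2^i-1)/M$,
and $y$ takes part in an update only when $x_y<1$.
Hence each $y$ takes part in at most $1+\log_2 M$ updates.
In particular, each input point causes finitely many updates.

Fix the input, and let $o+S$ be a translate in an optimal cover.
Put $z = o+Y$. For each input point $p \in o+S$, with probability at least
$\varphi$ we have $\|p-z\|_S \le 1-\eps$, and then
$\hat z \in \Gamma(\hat p)$. So the random point $\hat z$ takes part
in each update caused by a point of $o+S$ with probability at least $\varphi$.
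Taking expectations, we see that the points of $o+S$ cause at most
$(1+\log_2 M)/\varphi$ updates.
Finally, an update raises the total weight by at most $w(\hat p)+1 < 2$.
\end{proof}

The second lemma links $X$ to $\ALG$:

\begin{lemma}\label{lem:alg}
One can maintain online a growing set $H \subset \Gamma$
such that $H$ meets $\Gamma(v)$ whenever $w(v) \ge 1$,
and such that $|H| \le 4\ln(M+1)\cdot X$ at the end.
\end{lemma}

\begin{proof}
Put $\beta = \ln(M+1)$. Call $v \in \Gamma$ \emph{open} if
$H \cap \Gamma(v) = \emptyset$. Let $\psi(v) = e^{\beta w(v)}-1$ if $v$ is open,
and $\psi(v)=0$ otherwise. Only finitely many of these numbers are nonzero.
Define
$$
\Phi = \sum_{v\in\Gamma}\psi(v)
\quad\textrm{and}\quad
\Psi(y) = \sum_{v\in\Gamma(y)}\psi(v).
$$
Split every update into finitely many \emph{steps},
each of which raises a single weight by at most $1/\beta$.
After each step apply the following greedy rule:
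while some $y$ has $\Psi(y) \ge M$, add such a point $y$ to $H$.

After $y$ is added, no point of $\Gamma(y)$ is open,
so $\Phi$ drops by at least $M$. Thus the rule stops,
and then $\Psi(y)<M$ for all $y$.
An open point $v$ with $w(v) \ge 1$ would have $\Psi(v) \ge \psi(v) \ge M$,
so there is no such point.

Consider a step that raises $x_y$ by $\Delta \le 1/\beta$. Before the step,
the sum of $e^{\beta w(v)}$ over the open points $v \in \Gamma(y)$
is at most $\Psi(y)+|\Gamma(y)| \le 2M$. Hence the step raises $\Phi$ by at most
$2M(e^{\beta\Delta}-1) \le 4M\beta\Delta$.
The potential $\Phi$ starts at zero and is never negative,
so $M|H| \le 4M\beta X$.
\end{proof}

The algorithm places the translates $y+S$, $y \in H$.
Once $p$ has been processed we have $w(\hat p) \ge 1$, so $p$ is covered.
By the two lemmas,
$$
\ALG \le \frac{8\ln(M+1)(1+\log_2 M)}{\varphi}\cdot\OPT.
$$
Since $\log M = O(d\log(6/\eps))$, Theorem~\ref{thm:general} follows.

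\section{Upper bounds for Euclidean balls and $\ell_p$-balls}

We now derive Theorem~\ref{thm:upper} by exhibiting two perturbations.

First let $S=B^d$. Let $g$ be uniform in $\{-1,1\}^d$, and put $Y=g/(2d)$.
For $x \in B^d$ we have $\EE\langle x,g\rangle^2 = \|x\|^2$ and
$\EE\langle x,g\rangle^4 \le 3\|x\|^4$.
By the Paley--Zygmund inequality and symmetry,
$\langle x,g\rangle \ge \|x\|/2$ with probability at least
$\frac12\cdot\frac{9}{16}\cdot\frac13 = \frac{3}{32}$. In that event,
$$
\|x-Y\|^2 \le \|x\|^2 - \frac{\|x\|}{2d} + \frac1{4d} \le 1-\frac1{4d},
$$
since the middle expression is convex in $\|x\| \in [0,1]$.
Thus $B^d$ has a $(\frac1{8d},\frac3{32})$-perturbation.

Next let $S=B_p^d$. Put $t=d^{-1/p}$, and let $Y$ be uniform on the $2d$ vectors
$\pm te_i$. If $\|x\|_p=1$, then $|x_i| \ge t$ for some $i$.
For the vector $y=\pm te_i$ that has the sign of $x_i$,
$$
\|x-y\|_p^p = 1-|x_i|^p+(|x_i|-t)^p \le 1-t^p = 1-1/d.
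$$
Also $\|y\|_p^p = 1/d \le 1-1/d$. By convexity, the whole segment from $0$ to
$x$ lies within distance $(1-1/d)^{1/p} \le 1-\frac1{pd}$ of $y$.
Thus $B_p^d$ has a $(\frac1{pd},\frac1{2d})$-perturbation.
Both bounds of Theorem~\ref{thm:upper} now follow from
Theorem~\ref{thm:general}.

\section{Lower bound for covering a cube by unequal balls}\label{sec:cover}

Coxeter, Few, and Rogers~\cite{CFR59} proved that every covering of $\RR^m$
by equal balls has density $\Omega(m)$.
We will cut unit balls by affine subspaces, and so we need a version for
unequal radii. The usual density cannot serve, since it can be close to $1$
when the radii vary widely. We therefore charge a ball of radius $\sqrt{1-t}$
the amount $V_me^{-mt/2}$, which is at least its volume.
The use of Lemma~\ref{lem:sidak} to find a long vector in an intersection of
slabs goes back to Gluskin~\cite{Gl88}; Hoehner and Kur~\cite{HK25} use the same
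lemma for partial coverings of the sphere.

\begin{lemma}\label{lem:cover}
There is an absolute constant $0<c_0<1$ such that the following holds for all
sufficiently large $m$ and all $L \ge m$. If $[0,L]^m$ is covered by finitely
many balls $B(y_i,\sqrt{1-t_i})$, where $0 \le t_i \le 1$, then
$$
V_m\sum_i e^{-mt_i/2} \ge c_0\,\frac{m}{\ln^2 m}\,L^m.
$$
\end{lemma}

\begin{proof}
Let $Q=[1,L-1]^m$. For large $m$ we have
$\vol(Q) \ge (1-2/m)^mL^m \ge L^m/8$. Put
$$
\theta = \frac{V_m}{\vol(Q)}\sum_i e^{-mt_i/2}.
$$
It suffices to show that $\theta = \Omega(m/\ln^2 m)$,
and we may assume that $\theta \le m$. Set
$$
\lambda = 4\ln m, \qquad \sigma = \frac{\sqrt\lambda}{m}, \qquad
\tau = \frac{\lambda-1}{m}.
$$
Let $\xi$ be a centered Gaussian vector in $\RR^m$ with covariance $\sigma^2I$,
so that $\EE\|\xi\|^2 = \lambda/m$. For $x \in \RR^m$ define the
(possibly empty) slab
$$
P_i(x) = \bigl\{ z : 2|\langle z,x-y_i\rangle|
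 < \|x-y_i\|^2-(1-t_i)+\tau \bigr\},
$$
and let $q_i(x) = \Pr(\xi \notin P_i(x))$.
Expanding $\|x+z-y_i\|^2$ shows that
\begin{equation}\label{eq:escape}
z \in P_i(x) \textrm{ and } \|z\|^2 \ge \tau
\quad\Longrightarrow\quad
x+z \notin B(y_i,\sqrt{1-t_i}).
\end{equation}

We first bound $q_i$ on average. For fixed $z$, the points $x$ with
$z \notin P_i(x)$ form the union of the two (possibly empty) balls
$\|x-y_i\pm z\|^2 \le 1-t_i-\tau+\|z\|^2$. Since $1+a \le e^a$, each of them has
volume at most $V_m\exp(\frac m2(\|z\|^2-\tau-t_i))$. Moreover,
$$
\EE\, e^{m\|\xi\|^2/2} = (1-\lambda/m)^{-m/2} = e^{\lambda/2+o(1)}.
$$
By Fubini's theorem, for large $m$,
$$
\int_{\RR^m} q_i(x)\,dx \le 2e^{1/2+o(1)}V_me^{-mt_i/2} \le 4V_me^{-mt_i/2}.
$$
Hence $\sum_i q_i(x) \le 8\theta$ on at least half of the volume of $Q$.

Next call $x$ \emph{deep} if $\|x-y_i\|^2 \le 1-t_i-\tau+4\sigma$ for some $i$.
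The deep points have volume at most
$$
\theta\vol(Q)\,e^{-(\lambda-1-4\sqrt\lambda)/2}
 \le m^{-1+o(1)}\vol(Q) \le \vol(Q)/4.
$$
So we can fix a point $x \in Q$ that is not deep,
is different from all the $y_i$, and satisfies $\sum_i q_i(x) \le 8\theta$.

We claim that $q_i(x) \le 1/2$ for every $i$. Put $s=\|x-y_i\|$.
The Gaussian variable $2\langle\xi,x-y_i\rangle$ has standard deviation
$2\sigma s$. The threshold in the definition of $P_i(x)$ exceeds
$4\sigma \ge 2\sigma s$ if $s \le 2$, because $x$ is not deep.
It exceeds $s^2-1 \ge s \ge 2\sigma s$ if $s>2$.
A centered Gaussian variable exceeds its standard deviation in absolute value
with probability less than $1/2$, and the claim follows.

Apply Lemma~\ref{lem:sidak} to the slabs $P_i(x)$ together with the $m$
coordinate slabs $|z_j|<1$. Each coordinate slab has probability at least
$1-\sigma^2$, and $(1-\sigma^2)^m \ge 1/2$. Also $1-q \ge e^{-2q}$ for
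$0 \le q \le 1/2$. Therefore $\xi$ lies in all these slabs with probability at
least $\frac12e^{-16\theta}$. When it does, the point $x+\xi$ lies in $[0,L]^m$
and is covered, so \eqref{eq:escape} gives
$\|\xi\|^2 < \tau = (1-1/\lambda)\,\EE\|\xi\|^2$. By Lemma~\ref{lem:chi},
$$
\tfrac12e^{-16\theta} \le e^{-m/(4\lambda^2)},
$$
and thus $\theta = \Omega(m/\ln^2 m)$.
\end{proof}

\section{Lower bound for Euclidean balls by density and volume}

It remains to prove Theorem~\ref{thm:lower}.
We split the coordinates into $r=\Theta(d/\log d)$ blocks,
and play one phase for each block.
In phase $j$ the adversary chooses a finite set $A_j$ in the $j$th block,
and asks for points in large cubes on which the $j$th block is frozen to a value
in $A_j$. The set $A_j$ is sparse, so earlier balls give little help,
and the algorithm must pay the density of Lemma~\ref{lem:cover} again.
But $A_j$ is also evenly spread at the scale that matters in the other phases.
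This allows balls centered in $A_1\times\cdots\times A_r$
to serve all phases together at nearly the cost given by volume.
The plan of using one block per phase, with offline sets that serve all blocks,
follows the lower bound for abstract set systems
of Alon \etal~\cite{AAABN09}.

\paragraph{Parameters.}

Throughout, $d$ is sufficiently large. Put
$$
k=\lceil 400\ln d\rceil,\qquad b=2k,\qquad r=\lfloor d/b\rfloor,\qquad
m=(r-1)b,\qquad L=d.
$$
Note that $d-2b \le m \le d$. We work in $\RR^{rb}=(\RR^b)^r$ and write
$p=(p_1,\ldots,p_r)$. This loses nothing: an algorithm for $\RR^d$ yields one
for this subspace by orthogonal projection of its centers. Let
$$
W=[-1,L+1]^b,\qquad
N=\left\lfloor \frac1{16}\Bigl(\frac m{4\pi}\Bigr)^k\vol(W)\right\rfloor,\qquad
\mu=\frac N{\vol(W)},\qquad
t_0=\sqrt{\frac{0.9\,b}{m}},
$$
and define $K(x)=e^{-m\|x\|^2/2}$ for $x \in \RR^b$.
Since $\int K=(2\pi/m)^k$ and $\int\sqrt K=(4\pi/m)^k$, we have
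\begin{equation}\label{eq:sparse}
\mu\int\sqrt K \le \frac1{16}
\quad\textrm{and}\quad
\mu\int K \le 2^{-k} \le d^{-2}.
\end{equation}
On the other hand, $k! \le e\sqrt k\,(k/e)^k$ and $\ln(0.45e)>0.2$, so
\begin{equation}\label{eq:dense}
\mu V_bt_0^b \ge \frac{(0.45k)^k}{32\,k!}
 \ge \frac{(0.45e)^k}{32e\sqrt k} \ge d^{10}.
\end{equation}
Inequalities \eqref{eq:sparse} and \eqref{eq:dense} say that a random set of
density $\mu$ is sparse and dense at the same time, in the two senses we need:

\begin{lemma}\label{lem:block}
For every finite multiset $Z$ in $\RR^b$ there are sets
$A' \subseteq A \subset W$, with $|A|=N$ and $|A'| \ge N/2$, such that
\begin{enumerate}
\item[\textup{(i)}]
$|A\cap B(w,t)| \ge (1-1/d)\,\mu V_bt^b$
for all $w \in [0,L]^b$ and all $t \in [t_0,1]$,
\item[\textup{(ii)}]
$\sum_{a\in A'}K(z-a) \le 2$ for all $z \in \RR^b$,
\item[\textup{(iii)}]
$\sum_{z\in Z}\sum_{a\in A'}K(z-a) \le |Z|/d$.
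\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ consist of $N$ independent uniform points of $W$;
they are distinct almost surely.

(i) Consider the balls $B(w',t')$ with $w' \in d^{-5}\ZZ^b\cap[0,L]^b$ and
$t' \in d^{-5}\ZZ\cap[t_0-2d^{-4},1]$. They lie in $W$,
and there are $e^{O(\log^2 d)}$ of them. Since $t_0 \ge d^{-1/2}$,
\begin{equation}\label{eq:shrink}
(t-2d^{-4})^b \ge \Bigl(1-\frac1{2d}\Bigr)t^b \quad\textrm{for all } t \ge t_0.
\end{equation}
By \eqref{eq:dense} and \eqref{eq:shrink}, the expected number of points of $A$
in each of these balls is at least $d^{10}/2$. By the Chernoff bound,
the actual number is less than $1-\frac1{2d}$ times its expectation with
probability at most $e^{-d^8/16}$. So with probability $1-o(1)$ this happens for
none of the balls. Given $w$ and $t$ as in (i), choose one of the balls with
$\|w-w'\| \le d^{-4}$ and $t-2d^{-4} \le t' \le t-d^{-4}$.
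It is contained in $B(w,t)$, and (i) follows from \eqref{eq:shrink}.

(ii) Let $A'$ be the set of points $a \in A$ with
$\sum_{a'\in A\setminus\{a\}}\sqrt{K(a-a')} \le 1$.
By \eqref{eq:sparse} and Markov's inequality, each of the $N$ points fails this
test with probability at most $1/16$. Hence $|A'| \ge N/2$ with probability at
least $7/8$.

For $x \in \RR^b$ let $f_x \in L^2(\RR^b)$ be the function
$f_x(u)=(m/\pi)^{b/4}K(u-x)$. Completing the square gives
$\langle f_x,f_y\rangle=\sqrt{K(x-y)}$; in particular, $f_x$ is a unit vector.
Fix $z$, put $c_a=\langle f_z,f_a\rangle$, and let
$F=\sum_{a\in A'}c_a^2$, which is the sum in (ii). As in the proof of Bombieri's
extension of Bessel's inequality, the Cauchy--Schwarz inequality and
$c_ac_{a'} \le (c_a^2+c_{a'}^2)/2$ give
$$
F^2=\Bigl\langle f_z,\sum_{a\in A'}c_af_a\Bigr\rangle^2
 \le \sum_{a,a'\in A'}c_ac_{a'}\sqrt{K(a-a')}
 \le \sum_{a\in A'}c_a^2\sum_{a'\in A'}\sqrt{K(a-a')} \le 2F.
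$$

(iii) By \eqref{eq:sparse}, the sum in (iii), even when extended over all of
$A$, has expectation at most $|Z|/d^2$. So (iii) fails with probability at most
$1/d$.

The three failure probabilities add up to less than $1$.
\end{proof}

For $1 \le j \le r$ and $a \in \RR^b$, define the $m$-dimensional cube
$$
Q_j(a)=\{\,p\in(\RR^b)^r : p_j=a,\ \ p_i\in[0,L]^b \textrm{ for all } i\ne j\,\}.
$$
The next lemma shows that, seen from these cubes,
a product of such sets is almost as good as Lebesgue measure:

\begin{lemma}\label{lem:product}
Let $A_1,\ldots,A_r$ be sets with property \textup{(i)} of
Lemma~\ref{lem:block}, and let $p \in Q_j(a)$ for some $j$ and some $a \in A_j$.
Then $B(p,1)$ contains at least $\frac12\mu^{r-1}V_m$ points of
$A_1\times\cdots\times A_r$.
\end{lemma}

\begin{proof}
We count only the points whose $j$th block is $a$, that is, the tuples
$(a_i)_{i\ne j}$ with $a_i \in A_i$ and $\sum_{i\ne j}\|a_i-p_i\|^2 \le 1$.
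By (i), for every $i \ne j$ and every $t \in [0,1]$,
$$
|A_i\cap B(p_i,t)| \ge (1-1/d)\,\mu\cdot\vol\{x\in\RR^b : t_0\le\|x\|\le t\}.
$$
When all blocks other than the $i$th are fixed, the condition on $a_i$ is either
impossible or of the form $\|a_i-p_i\| \le t$ with $t \le 1$.
We may therefore replace the sums over the sets $A_i$ by integrals,
one block at a time. The number of tuples is at least
$(1-1/d)^{r-1}\mu^{r-1}\vol(E)$, where $E$ is the set of points of $B^m$
all of whose $r-1$ blocks have norm at least $t_0$.

The part of $B^m$ in which one given block has norm less than $t_0$ has volume
\begin{align*}
V_{m-b}\int_{\|y\|<t_0}(1-\|y\|^2)^{(m-b)/2}\,dy
&\le V_{m-b}\,e^{bt_0^2/2}\int_{\|y\|<t_0}K(y)\,dy\\
&= V_{m-b}\,e^{bt_0^2/2}\Bigl(\frac{2\pi}m\Bigr)^k\Pr(\|g\|^2<0.9\,b),
\end{align*}
where $g$ is a standard Gaussian vector in $\RR^b$.
Since $m$ is even,
$$
\frac{V_{m-b}}{V_m}=\frac{(m/2)!}{\pi^k\,(m/2-k)!} \le \Bigl(\frac m{2\pi}\Bigr)^k.
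$$
Also $e^{bt_0^2/2} \le 2$, and by Lemma~\ref{lem:chi} the probability is at most
$e^{-b/400} \le d^{-2}$. Hence $\vol(E) \ge (1-2r/d^2)V_m$.
Since $r/d \le 1/b$, we have $(1-1/d)^{r-1}(1-2r/d^2) \ge 1/2$.
\end{proof}

\paragraph{The adversary.}

Fix a deterministic algorithm. We may assume that it places exactly one ball
when an uncovered point arrives, that this ball contains the point,
and that it places no other balls. Indeed, any algorithm can be simulated
at no greater cost by postponing each of its balls until the ball is needed.
Put
$$
U=\frac{NL^m}{V_m},\qquad D=\frac{c_0m}{\ln^2m},\qquad
n=\left\lfloor\frac{DU}8\right\rfloor.
$$
The number $U$ is the total volume of $N$ cubes $Q_j(a)$, in units of $V_m$.
We will compare both $\ALG$ and $\OPT$ with it.
Note that $U \ge 1$ and $n \ge DU/16$.

At the start of phase $j$, for $j=1,\ldots,r$, let $Z$ be the multiset of the
$j$th blocks of the centers placed so far. The adversary takes the sets
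$A_j' \subseteq A_j$ that Lemma~\ref{lem:block} provides for $Z$.
Then, $n$ times in a row, it presents a point of
$\bigcup_{a\in A_j'}Q_j(a)$ that is currently uncovered.

\begin{lemma}\label{lem:alglower}
An uncovered point is always available. Consequently
$\ALG=rn \ge rDU/16$.
\end{lemma}

\begin{proof}
Suppose that, before the end of phase $j$, the current set $H$ of centers covers
$Q_j(a)$ for every $a \in A_j'$. A unit ball with center $y$ misses the affine
hull of $Q_j(a)$ if $\|y_j-a\|>1$. Otherwise it meets this hull in an
$m$-dimensional ball of radius $\sqrt{1-\|y_j-a\|^2}$.
By Lemma~\ref{lem:cover}, $\sum_{y\in H}K(y_j-a) \ge DL^m/V_m$
for each $a \in A_j'$. Summing over $a$, we obtain
$$
\sum_{y\in H}\sum_{a\in A_j'}K(y_j-a) \ge \frac{DU}2.
$$
By Lemma~\ref{lem:block}~(iii), the $(j-1)n$ centers from earlier phases
contribute at most $(j-1)n/d \le n$ to this sum.
By Lemma~\ref{lem:block}~(ii), the centers from the current phase contribute at
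most $2n$. But $3n \le 3DU/8$, a contradiction.
\end{proof}

The offline solution is obtained by random sampling followed by patching,
in the manner of Rogers~\cite{Ro57}:

\begin{lemma}\label{lem:optupper}
$\OPT \le 32\,U\ln d$.
\end{lemma}

\begin{proof}
Consider the input at the end of the game, when all the sets $A_j$ are fixed.
By Lemma~\ref{lem:product}, a unit ball centered at a uniform random point of
$A_1\times\cdots\times A_r$ covers any given input point with probability at
least
$$
\frac{\mu^{r-1}V_m}{2N^r}=\frac{V_m}{2N(L+2)^m}
 =\frac1{2U(1+2/L)^m} \ge \frac1{2e^2U} \ge \frac1{15U}.
$$
Take $\lceil 30\,U\ln d\rceil$ such balls independently. Each input point is
missed with probability at most $d^{-2}$. There are $rn \le d^2U$ input points,
so for some outcome at most $U$ of them are missed.
Cover each of those by a ball of its own.
\end{proof}

Lemmas~\ref{lem:alglower} and~\ref{lem:optupper} give
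$$
\frac{\ALG}{\OPT} \ge \frac{rD}{512\ln d}
 =\Omega\left(\frac{d^2}{\log^4d}\right).
$$
The game can be repeated any number of times in regions far from each other.
Balls from earlier games do not reach the new region, so both estimates add up,
and an additive constant has no effect on the ratio.
Theorem~\ref{thm:lower} is proved.

\section{Conclusion}

The exponent of $d$ in $\varrho(B^d)$ is now determined, but our two bounds
still differ by a factor of order $\log^6 d$.
In the lower bound, one logarithm is lost in the size of a block,
two in Lemma~\ref{lem:cover}, and one in the sampling of
Lemma~\ref{lem:optupper}.

\begin{problem}
Determine the order of magnitude of $\varrho(B^d)/d^2$.
\end{problem}

Our adversary needs to see the holes that the algorithm leaves,
so Theorem~\ref{thm:lower} says nothing about randomized algorithms facing an
oblivious adversary. For abstract set systems, Levin~\cite{Le26} recently showed
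that such algorithms must also lose both logarithmic factors of online set cover,
up to lower-order factors.

\begin{problem}
Is there a randomized algorithm for online unit covering in Euclidean $d$-space
with competitive ratio $O(d^{2-\eps})$, for some fixed $\eps>0$,
against an oblivious adversary?
\end{problem}

\paragraph{Running time.}
The lower bound holds for algorithms with unlimited computing power.
The algorithm of Section~\ref{sec:general} works only with the points of $\Gamma$
within constant distance of the current input point,
but for the ball there are $d^{\Theta(d)}$ of these.
We do not know whether a polynomial competitive ratio can be achieved
in time polynomial in both the dimension and the number of points.

\end{document}
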